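\documentclass[11pt,letterpaper]{article}

\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{keythm}{Theorem \ref{Thm:Action}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\scl}{scl}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Genus bounds in right-angled Artin groups\\
  from actions on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
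  We give a short, self-contained proof that stable commutator length is
  at least $1/2$ on the non-trivial elements of a right-angled Artin
  group. This sharp bound is due to Heuer, and it contains both of the
  genus bounds of Forester, Soroko, and Tao. From a shortest word in a
  conjugacy class we write down a periodic action on the line in which
  that word advances a point by one period. A commutator advances every
  point by less than two periods, and the bound follows.
\end{abstract}

\section{Introduction}

The \emph{commutator length} $\cl(g)$ of a group element $g$ counts the
commutators needed to express $g$ as a product. Topologically, it is the
least genus of an oriented surface bounded by a loop representing $g$. Its
growth rate along the powers of $g$ is the \emph{stable commutator length}
$\scl(g)$; the standard reference is \cite{Cal}.

A basic problem is to bound scl away from zero throughout a class of
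groups. For non-trivial elements of free groups, Culler \cite{Cul} obtained
the lower bound $1/6$, and Duncan and Howie \cite{DH} obtained $1/2$ (see
also \cite{Chen}). For right-angled Artin groups (RAAGs), Fern\'os,
Forester, and Tao \cite{FFT} obtained $1/24$. Forester, Soroko, and Tao
\cite{FST} then extended Culler's surface argument to RAAGs, and Heuer
\cite{Heuer} established the optimal constant $1/2$.

In this note we prove the optimal bound directly from the presentation of
the group.

\begin{theorem}\label{Thm:Main}
  Let $g$ be a non-trivial element of a right-angled Artin group
  $A(\Gamma)$. If $n \geq 1$ and $g^n$ is a product of $c$ commutators,
  then $c > n/2$. Consequently,
  \[ \scl(g) \ \geq \ \frac12. \]
\end{theorem}

The two main theorems of \cite{FST} follow at once, since their constants
are smaller than $1/2$.

\begin{corollary}\label{Cor:FST}
  Let $g \in A(\Gamma)$ be non-trivial. Then $\scl(g) \geq 1/(6k)$, where
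  $k$ is the chromatic number of\/ $\Gamma$. If\/ $\Gamma$ is
  triangle-free, then $\scl(g) \geq 1/20$. \qed
\end{corollary}

Theorem \ref{Thm:Main} is sharp for every $n$ in every non-abelian RAAG,
because the $n$th power of a commutator is a product of
$\lfloor n/2 \rfloor + 1$ commutators \cite{Cul}.

The contribution here is the proof, so we recall what the earlier ones
involve. The argument of \cite{FST} simplifies curve patterns on a surface,
estimates its Euler characteristic, and requires a non-overlapping theorem
proved in CAT(0) cube complexes. Heuer \cite{Heuer} splits the group over a
left relatively convex subgroup, constructs a letter-quasimorphism to a
free group, converts this into a real-valued quasimorphism, and applies
Bavard duality. Marchand \cite{Mar} replaces the last two steps by angle
structures on surfaces. Chen and Heuer \cite{CH} work in graphs of groups.
They put surfaces into a normal form and use linear programming duality,
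after checking that the edge groups are relatively torsion-free; they also
give a second proof by quasimorphisms. The proof below needs no surfaces,
splittings, invariant orders, or normal form theorems, and it depends on no
outside result.

\subsection*{Methods}

We make $A(\Gamma)$ act on $\R$, commuting with a translation, so that a
conjugate of $g$ moves some point forward by exactly one period. Then its
$n$th power moves that point by $n$ periods, whereas a commutator moves
every point by less than two. The latter fact is the classical estimate
behind the Milnor--Wood inequality \cite{Mil,Wood}.

To build the action, take a shortest word representing a conjugate of $g$.
In it, mark as many letters as possible so that cyclically consecutive
marked letters never come from adjacent vertices of $\Gamma$. The $j$th
marked letter is made to carry $j-\frac12$ to $j+\frac12$. Because the word
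is shortest, these instructions are realized by homeomorphisms. Because of
the rule for marking, adjacent generators have disjoint supports. Because
the marking is maximal, the unmarked letters leave the moving point where
it is.

The closest precedent for this construction is the work of Baik, Kim, and
Koberda \cite{BKK} on embedding RAAGs in the diffeomorphism group of the
line. They extract a sequence of successively non-commuting generators from
a left-greedy normal form, and let these push a point through a row of
overlapping intervals, with commuting generators supported disjointly. That
idea is theirs; we close the row up into a circle, with a maximal cyclic
marking in place of the normal form. Circle actions have also appeared in
this problem before: Heuer \cite{Heuer} derives them from his
quasimorphisms (see also \cite{CH}). What is new here, to our knowledge, is
that a suitable action can be read off directly from the word, so that the
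quasimorphisms need not be constructed first.

\section{Preliminaries}

Groups act on the right, so that words are applied from left to right. We
write $[p,q] = p^{-1}q^{-1}pq$.

\begin{definition}[Commutator length, stable commutator length]
  For $g \in [G,G]$, let $\cl(g)$ be the least $c$ such that $g$ is a
  product of $c$ commutators. For any $g \in G$ having a power
  $g^N \in [G,G]$ with $N \geq 1$, set
  \[ \scl(g) \ = \ \lim_{n\to\infty} \frac{\cl(g^{Nn})}{Nn}. \]
  The limit exists by subadditivity and does not depend on $N$. If there is
  no such power, set $\scl(g) = \infty$.
\end{definition}

\begin{definition}[Right-angled Artin group, linked letters]
  For a simplicial graph $\Gamma$, the group $A(\Gamma)$ has one generator
  for each vertex, and one relation $ab = ba$ for each pair of adjacent
  vertices $a, b$. A \emph{letter} is a symbol $a^{\pm1}$ with $a$ a
  vertex. Letters $a^{\pm1}$ and $b^{\pm1}$ are \emph{linked} if $a$ and
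  $b$ are not adjacent; this includes the case $a = b$. Thus letters that
  are not linked commute.
\end{definition}

\begin{definition}[Periodic homeomorphisms]
  For an integer $m \geq 1$, let $H_m$ be the group of increasing
  homeomorphisms of $\R$ that commute with the translation
  $t \mapsto t+m$.
\end{definition}

We include the proof of the following standard estimate \cite{Mil,Wood}.

\begin{lemma}\label{Lem:MW}
  For all $p, q \in H_m$ and $t \in \R$ we have $t\cdot[p,q] < t + 2m$.
\end{lemma}

\begin{proof}
  Let $s = t \cdot p^{-1}q^{-1}$, so that $t = s\cdot qp$ and
  $t\cdot[p,q] = s\cdot pq$. Translation by $m$ is central in $H_m$, so
  multiplying $p$ and $q$ by its powers does not change $[p,q]$; it changes
  $s$ only by a multiple of $m$. We may therefore assume that $s\cdot p$
  and $s \cdot q$ both lie in $[s, s+m)$. Then
  $t = s\cdot qp \geq s\cdot p \geq s$, and
  \[ t\cdot[p,q] \ = \ s\cdot pq \ < \ (s+m)\cdot q \ < \ s+2m
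     \ \leq \ t+2m. \qedhere \]
\end{proof}

\section{Words with chains}

\begin{definition}[Chain]
  A \emph{chain} of length $m \geq 1$ in a word $w$ is a decomposition
  \[ w \ = \ u_1 y_1 \, u_2 y_2 \, \dotsm \, u_m y_m \]
  into letters $y_j$ and possibly empty words $u_j$ such that, with indices
  read modulo $m$, for every $j$:
  \begin{enumerate}[label=C\arabic*:, ref=C\arabic*, leftmargin=4em]
    \item \label{c1} $y_{j-1}$ and $y_j$ are linked.
  \end{enumerate}
  The chain is \emph{taut} if in addition, for every $j$:
  \begin{enumerate}[label=C\arabic*:, ref=C\arabic*, leftmargin=4em,
      start=2]
    \item \label{c2} no letter of $u_j$ is linked to both $y_{j-1}$ and
      $y_j$;
    \item \label{c3} $y_j \neq y_{j-1}^{-1}$.
  \end{enumerate}
\end{definition}

\begin{proposition}\label{Prop:Taut}
  Every non-trivial $g \in A(\Gamma)$ has a conjugate that is represented
  by a word with a taut chain.
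\end{proposition}

\begin{proof}
  Let $w$ be shortest among all words representing conjugates of $g$. It is
  non-empty, and it has a chain of length $1$ because its last letter is
  linked to itself. Choose a chain in $w$ of greatest length $m$.

  A letter of $u_j$ linked to both $y_{j-1}$ and $y_j$ could be added to
  the chain, so \ref{c2} holds. Suppose that $y_j = y_{j-1}^{-1}$, which
  forces $m \geq 2$. By \ref{c2}, no letter of $u_j$ is linked to $y_j$,
  and hence $y_{j-1} u_j y_j = u_j$ in $A(\Gamma)$. The left side is a
  subword of a cyclic permutation of $w$. Replacing it by $u_j$ gives a
  shorter word representing a conjugate of $g$, a contradiction. So
  \ref{c3} holds.
\end{proof}

Taut chains are turned into actions by the next result, whose proof
occupies Section \ref{Sec:Action}.

\begin{keythm}
  If a word $w$ has a taut chain of length $m$, then there is a
  homomorphism $A(\Gamma) \to H_m$ under which
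  $\frac12 \cdot w = \frac12 + m$.
\end{keythm}

\section{Proof of Theorem \ref{Thm:Main}}

Conjugating $g$ affects neither the hypothesis nor the conclusion. By
Proposition \ref{Prop:Taut} and Theorem \ref{Thm:Action}, we may thus
assume that $A(\Gamma)$ acts on $\R$ through some $H_m$ with
$\frac12\cdot g = \frac12 + m$. The action commutes with translation by
$m$, so $\frac12 \cdot g^n = \frac12 + nm$. In particular $g^n \neq 1$.

If $g^n$ is a product of $c$ commutators, then $c \geq 1$, and applying
Lemma \ref{Lem:MW} to each of them in turn gives
\[ \tfrac12 + nm \ = \ \tfrac12\cdot g^n \ < \ \tfrac12 + 2cm. \]
Hence $c > n/2$. It follows that $\cl(g^n)/n > 1/2$ whenever $g^n$ lies in
the commutator subgroup, and so $\scl(g) \geq 1/2$. \qed

\section{The periodic action}\label{Sec:Action}

\begin{theorem}\label{Thm:Action}
  If a word $w$ has a taut chain of length $m$, then there is a
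  homomorphism $A(\Gamma) \to H_m$ under which
  $\frac12 \cdot w = \frac12 + m$.
\end{theorem}

\begin{proof}
  Let $w = u_1y_1 \dotsm u_my_m$ be the chain, and define $y_j$ for all
  $j \in \Z$ by periodicity. For a vertex $a$, let $\eps_j(a)$ be $1$ if
  $y_j = a$, be $-1$ if $y_j = a^{-1}$, and be $0$ otherwise. By \ref{c3}
  we have $|\eps_j(a) - \eps_{j-1}(a)| \leq 1$, so both of the sequences
  $j - \frac12\eps_j(a)$ and $j + \frac12\eps_j(a)$ are strictly increasing
  in $j$. We can therefore define $f_a \in H_m$ by
  \begin{equation}\label{Eq:Def}
    f_a \colon \quad j - \tfrac12\eps_j(a) \ \longmapsto \
    j + \tfrac12\eps_j(a) \qquad (j \in \Z), \tag{$\ast$}
  \end{equation}
  interpolating linearly between consecutive points. If neither $y_{j-1}$
  nor $y_j$ is $a^{\pm1}$, then $f_a$ is the identity on $[j-1,j]$.

  Let $a$ and $b$ be adjacent vertices. By \ref{c1}, they do not both occur
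  among $y_{j-1}^{\pm1}, y_j^{\pm1}$. So on each interval $[j-1,j]$ at
  least one of $f_a$, $f_b$ is the identity. No point is moved by both
  maps, and hence they commute. Thus $a \mapsto f_a$ defines a homomorphism
  $A(\Gamma) \to H_m$.

  Now let $a^{\pm1}$ be a letter of $u_j$. If $y_{j-1}$ or $y_j$ were
  $a^{\pm1}$, then by \ref{c1} this letter would be linked to both of them,
  contrary to \ref{c2}. So $f_a$ is the identity on $[j-1,j]$. This shows
  that $u_j$ fixes $j - \frac12$. By \eqref{Eq:Def}, the letter $y_j$ takes
  $j - \frac12$ to $j + \frac12$, whichever sign it has. Therefore
  \[ \bigl(j - \tfrac12\bigr) \cdot u_j y_j \ = \ j + \tfrac12
     \qquad (j = 1, \dotsc, m), \]
  and composing these steps gives $\frac12 \cdot w = \frac12 + m$.
\end{proof}

\begin{example}\label{Ex}
  In $\langle a, b, c \mid ab = ba \rangle$, the underlined letters of
  \[ w \ = \ a \; \underline{b} \; \underline{c} \; \underline{a^{-1}} \;
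     b^{-1} \; \underline{c^{-1}} \]
  form a taut chain of length $4$. Modulo $4$, the map $f_b$ moves only
  points of $(0,2)$, and $f_a$ moves only points of $(2,4)$. Figure
  \ref{Fig:Orbit} follows the point $\frac12$ as $w$ is read.
\end{example}

\begin{figure}[htbp]
  \centering
  \begin{tikzpicture}[x=2.4cm,y=1cm,>=stealth,thick]
    \draw (-0.1,0) -- (4.7,0);
    \foreach \x/\lab in {0.5/1,1.5/3,2.5/5,3.5/7,4.5/9}{
      \fill (\x,0) circle (2pt);
      \node[below] at (\x,-0.05) {$\frac{\lab}{2}$};
    }
    \foreach \x/\lab in {0.5/{b},1.5/{c},2.5/{a^{-1}},3.5/{c^{-1}}}{
      \draw[->] (\x+0.08,0.12) to[bend left=25]
        node[above] {$\lab$} (\x+0.92,0.12);
    }
    \draw[->,blue] (0.47,0.14) .. controls (0.32,1) and (0.68,1) ..
      node[above] {$a$} (0.53,0.14);
    \draw[->,blue] (3.47,0.14) .. controls (3.32,1) and (3.68,1) ..
      node[above] {$b^{-1}$} (3.53,0.14);
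    \draw[|-|] (0,-1) -- node[below] {support of $f_b$} (2,-1);
    \draw[|-|] (2,-1) -- node[below] {support of $f_a$} (4,-1);
  \end{tikzpicture}
  \caption{One period of the action in Example \ref{Ex}. Letters of the
    chain advance the point, and the other letters fix it.}
  \label{Fig:Orbit}
\end{figure}

\begin{thebibliography}{BKK16}

\bibitem[BKK16]{BKK}
H.~Baik, S.~Kim, and T.~Koberda, \emph{Right-angled Artin groups in the
$C^\infty$ diffeomorphism group of the real line}, Israel J. Math.
\textbf{213} (2016), 175--182. arXiv:1404.5559.

\bibitem[Cal09]{Cal}
D.~Calegari, \emph{scl}, MSJ Memoirs, vol.~20, Mathematical Society of
Japan, Tokyo, 2009.

\bibitem[Che18]{Chen}
L.~Chen, \emph{Spectral gap of scl in free products}, Proc. Amer. Math.
Soc. \textbf{146} (2018), 3143--3151.

\bibitem[CH19]{CH}
L.~Chen and N.~Heuer, \emph{Spectral gap of scl in graphs of groups and
$3$-manifolds}, arXiv:1910.14146.

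\bibitem[Cul81]{Cul}
M.~Culler, \emph{Using surfaces to solve equations in free groups},
Topology \textbf{20} (1981), 133--145.

\bibitem[DH91]{DH}
A.~J. Duncan and J.~Howie, \emph{The genus problem for one-relator products
of locally indicable groups}, Math. Z. \textbf{208} (1991), 225--237.

\bibitem[FFT16]{FFT}
T.~Fern\'os, M.~Forester, and J.~Tao, \emph{Effective quasimorphisms on
right-angled Artin groups}, arXiv:1602.05637.

\bibitem[FST17]{FST}
M.~Forester, I.~Soroko, and J.~Tao, \emph{Genus bounds in right-angled
Artin groups}, arXiv:1710.10542.

\bibitem[Heu19]{Heuer}
N.~Heuer, \emph{Gaps in scl for amalgamated free products and RAAGs}, Geom.
Funct. Anal. \textbf{29} (2019), 198--237. arXiv:1802.01107.

\bibitem[Mar24]{Mar}
A.~Marchand, \emph{From letter-quasimorphisms to angle structures and
spectral gaps for scl}, arXiv:2402.13856.

\bibitem[Mil58]{Mil}
J.~Milnor, \emph{On the existence of a connection with curvature zero},
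Comment. Math. Helv. \textbf{32} (1958), 215--223.

\bibitem[Woo71]{Wood}
J.~W. Wood, \emph{Bundles with totally disconnected structure group},
Comment. Math. Helv. \textbf{46} (1971), 257--273.

\end{thebibliography}

\end{document}
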